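# IDENTITIES OF OCTONION ALGEBRAS IN CHARACTERISTIC ZERO

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Let $O$ be an octonion (Cayley–Dickson) algebra over a field $F$ of characteristic 0, and let $V$ be its subspace of elements of trace zero. With the product $x\times y=\frac12[x,y]$, the space $V$ is a seven-dimensional simple non-Lie Malcev algebra. We write $x\circ y=xy+yx$ and $(x,y,z)=(xy)z-x(yz)$.

Razmyslov [2] found bases of identities for $M_2(F)$ and $sl_2(F)$. For $O$, Iltyakov's theorem [3] shows that a finite basis exists but does not exhibit one (see [4] for a survey of such problems). Racine [5] described the identities of $O$ of degree at most 5. Hentzel and Peresi [6] showed by computer that all identities of degree at most 6 follow from alternativity and

$$[[x,y]\circ[z,t],w]=0, \tag{1}$$

$$x^2S=(xS)\circ x,\quad\text{where } xS=\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\,((x\circ y_{\sigma1})\circ y_{\sigma2})\circ y_{\sigma3}, \tag{2}$$

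$$\Big[\operatorname{Alt}\big(24\,x_1(x_2(x_3(x_4x_5)))+8\,x_1((x_2,x_3,x_4)x_5)-11\,(x_1,x_2,(x_3,x_4,x_5))\big),\,y\Big]=0. \tag{3}$$

Here Alt is the alternating sum over $x_1,\dots,x_5$. Shestakov and Zhukavets [7] found the skew-symmetric identities in all degrees. Bremner, Madariaga and Peresi [8] conjectured that the identities of degree at most 6 imply all identities of $O$.

For $V$, Filippov [9] introduced the identity

$$\{y\times z,t,x\}\times x+\{y\times x,z,x\}\times t=0, \tag{4}$$

where $\{x,y,z\}=(x\times y)\times z-(x\times z)\times y+2x\times(y\times z)$. It holds in $V$, and he proved that within Lie algebras it is a basis of the identities of $sl_2$.

We prove the conjecture of [8], so that alternativity and (1)–(3) form a basis of the identities of $O$ (Theorem 4). We also prove that the Malcev identity and (4) form a basis of the identities of $V$ (Theorem 3). Our arguments use no computer; the classification in [6] serves only to turn the bound 6 into the list (1)–(3).

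The plan comes from Sverchkov's paper on Jordan $s$-identities [10]. He lifts a basis of the special algebra to the free algebra by a recursive rule. He then reduces the errors in the multiplication table of the lifts to errors of small height, often by showing that an error is symmetric in some of its arguments. We apply this plan to Kuperberg's basis of $G_2$-invariant tensors [11]. Two obstacles arise: the basis diagrams contain cycles (Sections 2 and 3), and their lifts involve a bilinear form, which is not an operation of the algebra (Section 4). Diagrams for vector product algebras were used by Rost and Boos [12, 13]. Expressing multiplication by the form through the algebra product goes back to work on $sl_2$ [2, 9, 14].

It suffices to consider multilinear identities. Every octonion algebra splits over an extension of $F$, the split algebra is defined over $\mathbb Q$, and implication between multilinear identities is a matter of linear algebra. We therefore take $F=\mathbb C$. Basic facts on alternative algebras can be found in [1].

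## 1. FORESTS AND THEIR VALUES

For $x,y\in V$ we have $xy=-(x,y)+x\times y$, where $(\ ,\ )$ is a nondegenerate symmetric form. The form $\varphi(x,y,z)=(x\times y,z)$ is alternating, and

$$(x\times y)\times z+(x\times z)\times y=(x,y)z+(x,z)y-2(y,z)x. \tag{5}$$

Put $\omega(a,x,y)=\frac13\{y,a,x\}$. From (5) we obtain

$$(x\times u)\times v+x\times(u\times v)+(u,v)x+(x,u)v-2(x,v)u=0, \tag{6}$$

$$\omega(a,x,y)=(x,y)a-(a,y)x. \tag{7}$$

A *diagram* on a finite set $X$ of variables is a graph whose vertices have valency 1 (*legs*, labelled bijectively by $X$) or 3 (*nodes*). Circles without vertices are allowed. The edges at each node are cyclically ordered, and reversing one such order changes the sign of the diagram. Placing $\varphi$ at every node and contracting along the edges gives the *value* of the diagram. It belongs to the space $I(X)$ of multilinear $G_2$-invariant forms on $V$ in the variables $X$.

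A *strut* is a single edge joining two legs. A *tree* is a connected diagram with at least one node and no cycles. A *forest* is a disjoint union (product) of trees and struts. A *monomial* is a variable or a $\times$-product of variables. We write forests as formulas: $(p,q)$ is the tree or strut obtained by joining the monomials $p$ and $q$.

A *relation* is a linear combination of forests with value zero. It is a *tree relation* if only trees occur in it. Its *consequences* are obtained by substituting monomials for its legs and multiplying by a forest. For example, (7) gives the relation

$$(a,b)(x,y)-(x,b)(a,y)-(\omega(a,x,y),b), \tag{8}$$

which we call a *flip*.

**Definition.** $\Phi(X)$ is the span of the forests on $X$ modulo the consequences of relations with four legs.

Substitution, multiplication and taking values are well defined on these spaces.

**LEMMA 1.** (a) The relations on four given legs form a two-dimensional space. It is spanned by the flips. It is also spanned by (6), paired with the fourth variable, together with the relation obtained from this by interchanging $u$ and $v$.

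(b) $\Phi(X)$ is spanned by forests whose components have at most four legs.

(c) If $|X|\le5$, the value map $\Phi(X)\to I(X)$ is injective.

**Proof.** On four legs there are three trees and three products of two struts. The values of the latter are independent and vanish on four distinct vectors of a standard orthonormal basis of $V$. The form $(x\times y,z\times t)$ is nonzero on some such quadruple. So the space of relations has dimension at most 2, and each family in (a) contains two independent relations. This proves (a), and (c) for $|X|=4$. For $|X|\le3$, (c) is clear.

Consider the tree $T=\varphi(a\times b,c,d\times e)$ modulo forests with one node. By (5), it is alternating in $a,b,c$ and in $c,d,e$, hence in all five legs. But the even permutation $(ad)(be)$ sends $T$ to $-T$. So in $\Phi$ every tree with five legs is a combination of the ten forests of the form $\varphi(a,b,c)(x,y)$. Induction on the number of nodes gives (b).

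These ten forests have independent values. Indeed, choose basis vectors $a,b,c$ with $c=a\times b$, and let $x=y$ be a fourth basis vector. Then only one of the ten is nonzero. This proves (c) for $|X|=5$. $\square$

## 2. LIFTS OF DIAGRAMS

Fix two legs $a,b$, and regard a forest containing them as an operator with input $a$ and output $b$. The product $AB$ joins the output of $A$ to the input of $B$. For monomials $u,v$ put

$$1=(a,b),\qquad R_u=(a\times u,b),\qquad u\otimes v=(a,u)(v,b).$$

A forest is *split* if $a$ and $b$ lie in different components. Any other forest equals $\pm GR_{u_1}\cdots R_{u_k}$, where the forest $G$ does not contain $a,b$. We call $k$ its *height*, and $R_{u_1}\cdots R_{u_k}$ a *word*. Relation (6) takes the form

$$\rho(u,v)=R_uR_v+R_{u\times v}+(u,v)1+u\otimes v-2\,v\otimes u.$$

We define a linear map $c=c_{ab}$ from the span of the forests on $X\cup\{a,b\}$ to $\Phi(X)$ by induction on height.

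1. If $A$ is split, $c(A)$ is the forest obtained by joining the edges at $a$ and $b$ into one edge.
2. $c(G\cdot1)=7G$ and $c(GR_u)=0$.
3. For $k\ge2$, the element $c(GR_{u_1}\cdots R_{u_k})$ is determined by $c(G\rho(u_1,u_2)R_{u_3}\cdots R_{u_k})=0$.

By induction, the value of $c(A)$ is the trace of the value of $A$. Also $c$ commutes with substitution for the other legs and with multiplication by forests.

**LEMMA 2.** The map $c$ induces a map $\Phi(X\cup\{a,b\})\to\Phi(X)$.

**Proof.** Let $r$ arise from a relation with four legs by substituting $p_1,\dots,p_4$ and multiplying by $G$. We must show that $c(r)=0$.

Suppose first that $a$ and $b$ do not lie in two different $p_i$. If both lie in one $p_i$, or in one component of $G$, then $c$ acts on that piece alone, in the same way in all terms of $r$. Otherwise all terms of $r$ are split. In either case $c(r)$ is a combination of consequences of the same relation, so it is zero. In particular,

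$$c(A\rho(u,v)B)=0\quad\text{if $A$ or $B$ is split.} \tag{9}$$

Together with rule 3, this gives

$$c(\rho(u,v)B)=0\quad\text{for all }B. \tag{10}$$

By Lemma 1(a), it remains to prove that $c(A\rho(u,v)W)=0$ for every forest $A$ and every word $W$. We use induction on the height of $W$.

Modulo elements of the form $\rho(y,z)B$, the forest $A$ is a combination of split forests and forests of height at most 1. By (9) and (10), we may assume that $A=R_p$.

If $W$ has height at most 1, then $c(R_p\rho(u,v)W)$ is obtained by substitution from an element of $\Phi$ with at most four legs. The value of that element is the trace of the zero operator, so the element vanishes by Lemma 1(c).

If $W=R_yR_zW'$, write

$$R_yR_z=\rho(y,z)-R_{y\times z}-(y,z)1-y\otimes z+2\,z\otimes y.$$

The first summand gives $c(A'\rho(y,z)W')$ with $A'=A\rho(u,v)$, which is zero by induction. The next two give zero by induction, and the last two by (9). $\square$

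We call $c_{ab}$ a *contraction*.

**LEMMA 3.** On $\Phi$ we have $c_{ab}=c_{ba}$, and $c_{ab}c_{de}=c_{de}c_{ab}$ for distinct legs $a,b,d,e$.

**Proof.** The first equality holds on split forests and on forests of height at most 1, and these span $\Phi$.

By Lemma 1(b), it suffices to check the second on a forest whose components have at most four legs. Suppose some component contains exactly one of $a,b,d,e$, say $e$. Then $c_{de}$ substitutes a monomial for $d$, and so commutes with $c_{ab}$.

Otherwise the four legs lie in at most two components. Factor out the other components. Both sides then have at most four legs and the same value, so they are equal by Lemma 1(c). $\square$

**Definition.** Let $\Gamma$ be a diagram on $X$. Cut it at finitely many interior points of edges so as to obtain a forest, and contract the pair of new legs at each cut. The result $\langle\Gamma\rangle\in\Phi(X)$ is the *lift* of $\Gamma$.

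**PROPOSITION 1.** (a) The lift does not depend on the cuts and has the same value as $\Gamma$. A forest is its own lift.

(b) Let $\sum\alpha_i\Gamma_i$ be a combination of diagrams with at most five legs and with value zero. Insert each $\Gamma_i$ into the same surrounding diagram, obtaining $\Gamma_i'$. Then $\sum\alpha_i\langle\Gamma_i'\rangle=0$.

**Proof.** (a) By Lemma 3, contractions may be performed in any order. An extra cut of a forest is undone by its contraction, by rule 1. Any two systems of cuts have a common refinement, so the lift is well defined. The other assertions are immediate.

(b) Lemma 1(c) gives $\sum\alpha_i\langle\Gamma_i\rangle=0$. Multiply by the lift of the surrounding diagram and contract the corresponding legs. $\square$

## 3. IDENTITIES INVOLVING THE FORM

Arrange $X$ on the boundary of a disc. A *web* is a diagram on $X$ embedded in the disc, with the cyclic orders given by the orientation. We use the following theorem of Kuperberg [11] (type $G_2$, $q=1$).

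*The value map from the span of the webs to $I(X)$ is surjective. Its kernel is spanned by the insertions into webs of six local relations, which remove a circle or a face with at most five sides. The webs with no circles and no such faces form a basis of $I(X)$.*

Each of the six relations has at most five legs.

**THEOREM 1.** The value map $\Phi(X)\to I(X)$ is an isomorphism.

**Proof.** By Kuperberg's theorem and Proposition 1(b), the lift of a combination of webs depends only on its value. So lifting defines a right inverse $I(X)\to\Phi(X)$ of the value map. It suffices to show that lifts of webs span $\Phi(X)$.

Draw a forest in the disc with simple crossings. By (5),

$$2(y,z)(x,w)=(x,y)(z,w)+(x,z)(y,w)-(x\times y,z\times w)-(x\times z,y\times w).$$

For the cyclic order $x,y,w,z$, this expresses a crossing through four webs. Replace every crossing in this way. By Proposition 1(b), the lift does not change. Hence the forest is a combination of lifts of webs. $\square$

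## 4. ELIMINATION OF THE FORM

**Definition.** For $|X|\ge3$, let $Q(X)$ be the span of the trees on $X$ modulo all elements obtained by substituting monomials into tree relations with at most six legs.

We use two properties of $Q$.

**(A)** A combination of trees with at most six legs and value zero vanishes in $Q$, and so does every substitution into it. This is the definition.

**(B)** An element of $Q(X)$ fixed by all permutations of $X$ is zero. Indeed, every tree has two legs at a common node, so averaging over permutations kills it.

Put

$$m(a,b,c;x,y)=\tfrac12\big(\varphi(\omega(a,x,y),b,c)+\varphi(x,\omega(b,a,y),c)+\varphi(\omega(x,b,y),a,c)\big).$$

This is a combination of trees, and by (7) its value is $\varphi(a,b,c)(x,y)$.

For a tree $T$ and new variables $x,y$, define $\mu_{xy}T\in Q$ by replacing one node of $T$ with $m$. By (A) with five legs, the result respects the sign rule at that node and is symmetric in $x,y$. By (A) with six legs, two adjacent nodes give the same result. So the choice of node does not matter, and $\mu_{xy}$ commutes with substitution for the legs of $T$.

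Let $a$ be a leg of $T=T(a)$. Applying (7) and (A) at the node adjacent to $a$ gives

$$\mu_{xy}T(a)-\mu_{ay}T(x)=T(\omega(a,x,y)). \tag{11}$$

**LEMMA 4.** The maps $\mu_{xy}$ are well defined on $Q$ and commute with one another.

**Proof.** Let $r$ be a tree relation with at most six legs. Since $\mu_{xy}$ commutes with substitution, it suffices to show that $\mu_{xy}r=0$. For each leg $a$ of $r$, the right side of (11) for $r$ is zero in $Q$. So $\mu_{xy}r$ is fixed by the transposition $(ax)$. It is also fixed by $(xy)$. Hence it is symmetric in all its legs, and it vanishes by (B).

Now let $D=\mu_{xy}\mu_{zt}T-\mu_{zt}\mu_{xy}T$ for a tree $T$ with a leg $a$. By (11), each of the two terms differs from its image under $(ax)$ by $\mu_{zt}T(\omega(a,x,y))$. Thus $D$ is fixed by $(ax)$ for every leg $a$ of $T$, and so it is symmetric in the legs of $T$. It is also skew-symmetric in two of them. Hence $D=0$. $\square$

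For a tree or strut $S=(p,q)$, let $\mu_S$ be $\mu_{xy}$ followed by the substitution $x=p$, $y=q$. By (A),

$$m(a,b,c;u\times v,w)=m(a,b,c;u,v\times w)=m(u,v,w;a\times b,c).$$

The first equality shows that $\mu_S$ does not depend on the edge at which $S$ is divided into $p$ and $q$. The second shows that $\mu_ST=\mu_TS$ for trees $S,T$.

For a forest $TS_1\cdots S_k$ in which $T$ is a tree, put

$$\theta(TS_1\cdots S_k)=\mu_{S_1}\cdots\mu_{S_k}T\in Q.$$

By Lemma 4 and the preceding remarks, this depends neither on the choice of $T$ nor on the order of the factors. The map $\theta$ preserves values, commutes with substitution, and satisfies $\theta(GS)=\mu_S\theta(G)$.

**LEMMA 5.** The map $\theta$ vanishes on every consequence of a flip all of whose terms contain a node.

**Proof.** Let the consequence be obtained from (8) by substituting $p_1,\dots,p_4$ and multiplying by $G$. If $G$ contains a tree $T$, it suffices to check that

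$$\mu_{xy}\mu_{ab}T-\mu_{ay}\mu_{xb}T-\mu_{\omega(a,x,y),\,b}T=0.$$

This is (11) for the element $\mu_{ab}T$ and its leg $a$.

Otherwise some $p_i$ is not a variable. Then our element is a consequence of the relation with five legs obtained by substituting $u\times v$ for one leg of (8). The image of that relation under $\theta$ is zero by (A). $\square$

It remains to treat *matchings*, that is, products of struts.

**LEMMA 6.** For $|X|\ge3$, the map $\theta$ extends to a linear map $\Phi(X)\to Q(X)$.

**Proof.** For odd $|X|$ there are no matchings, and Lemmas 1(a) and 5 suffice. Let $|X|=n$ be even. For matchings $M=(a,b)(x,y)G$ and $M'=(x,b)(a,y)G$, put

$$\delta(M,M')=\theta\big((\omega(a,x,y),b)\,G\big).$$

By (A), this depends only on $M$ and $M'$. We need elements $\theta(M)$ with $\theta(M)-\theta(M')=\delta(M,M')$ for all such pairs. The sum of $\delta$ vanishes along closed chains of flips of the following two kinds.

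(i) The chain changes only struts on a fixed set of at most six legs. The sum is then obtained by applying operators $\mu$ to an element of $Q$ with at most six legs and value zero.

(ii) The chain is a square formed by flips $M_1\to M_1'$ and $M_2\to M_2'$ on disjoint sets of four legs, the remaining struts forming $G$. Let $t_i$ be the combination of trees equal to $M_i-M_i'$ by (8). The sum is

$$\theta\big(t_1(M_2-M_2')G\big)-\theta\big((M_1-M_1')t_2G\big),$$

and both terms equal $\theta(t_1t_2G)$ by Lemma 5.

To an ordering $w=(x_1,\dots,x_n)$ of $X$ assign the matching $M_w=(x_1,x_2)(x_3,x_4)\cdots$. An adjacent transposition $s_i$ of positions either preserves $M_w$, in which case we put $\delta=0$, or flips it. Every Coxeter relation of $S_n$ gives a chain of kind (i) or (ii). Hence there is a function $\theta(w)$ with $\theta(w)-\theta(ws_i)=\delta(M_w,M_{ws_i})$.

This function is unchanged when the ends of a strut are interchanged. By (i), it is also unchanged when two neighbouring struts are interchanged. So it depends only on $M_w$. Every flip of matchings has the form $M_w\to M_{ws_2}$. Together with Lemma 5, this shows that $\theta$ kills all consequences of flips. Now apply Lemma 1(a). $\square$

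**THEOREM 2.** The value map $Q(X)\to I(X)$ is injective.

**Proof.** A combination of trees with value zero is zero in $\Phi(X)$ by Theorem 1. Apply $\theta$, which sends every tree to its class in $Q(X)$. $\square$

## 5. IDENTITIES OF THE MALCEV ALGEBRA $V$

The correspondence $f\mapsto(f,x_0)$ identifies multilinear anticommutative polynomials of degree $n\ge2$ with combinations of trees with $n+1$ legs. Identities of $V$ correspond to tree relations.

**PROPOSITION 2.** All identities of $V$ follow from those of degree at most 5.

**Proof.** By Theorem 2, every tree relation is a combination of elements $r(p_1,\dots,p_k)$, where $r$ is a tree relation and $k\le6$. The leg $x_0$ lies in some $p_i$. Taking the $i$th leg of $r$ as output turns $r$ into an identity of degree $k-1$. The given element is obtained from that identity by substitutions and multiplications. $\square$

Put $J(x,y,z)=(x\times y)\times z+(y\times z)\times x+(z\times x)\times y$. The Malcev identity is

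$$J(x,y,x\times z)=J(x,y,z)\times x.$$

The combination of trees $\psi(a,b,c,d)=(J(a,b,c),d)$ is alternating. We write $S^\lambda$ for the Specht module of a partition $\lambda$.

**LEMMA 7.** All identities of $V$ of degree at most 4 follow from anticommutativity and the Malcev identity. Modulo tree relations with five legs, there is a combination of trees $g(p;q,r,s,t)$ with these properties: it is alternating in $q,r,s,t$, its alternating sum over all five arguments is zero, and

$$\psi(p\times q,r,s,t)=g(p;q,r,s,t)-g(q;p,r,s,t). \tag{12}$$

**Proof.** By Lemma 1(a), there are no nonzero tree relations with four legs. There are 15 trees with five legs. Their values span a space of dimension 10, by the proof of Lemma 1 and the formula for $m$. So the space $N$ of tree relations with five legs has dimension 5.

The Malcev identity implies the vanishing of

$$J(x,y,x\times y)\quad\text{and}\quad J(x,y,x\times z)-J(x,z,x\times y)-2J(x,y,z)\times x.$$

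In the free anticommutative algebra these are nonzero highest weight vectors of weights $(2,2)$ and $(2,1,1)$. Their linearizations span a space of dimension $2+3$, which must be $N$. This proves the first assertion.

The span of the elements $\psi(p\times q,r,s,t)$ contains $N$. It has dimension $15-6=9$, since the multilinear Lie polynomials of degree 4 form a space of dimension 6. It is a quotient of

$$\operatorname{Ind}_{S_2\times S_3}^{S_5}\operatorname{sgn}=S^{(1^5)}\oplus S^{(2,1^3)}\oplus S^{(2,2,1)},$$

whose summands have dimensions 1, 4 and 5. Modulo $N$ it is therefore $S^{(2,1^3)}$.

Realize this module as the sign twist of the span of five permuted vectors $e_p$ with sum zero. Up to a scalar, the only surjection onto it from the induced module sends $\psi(p\times q,r,s,t)$ to $\operatorname{sgn}(p,q,r,s,t)(e_p+e_q)$. Take $g(p;q,r,s,t)=\operatorname{sgn}(p,q,r,s,t)e_p$. $\square$

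**LEMMA 8.** In the free Malcev algebra, the multilinear part of degree 5 of the ideal generated by the values of $J$ has dimension at most 20.

**Proof.** We work with trees on the legs $1,\dots,6$. By Lemma 7, all tree relations with five legs may be used, whichever leg is the output. The space in question is spanned by the elements (12) with some $a\times b$ substituted for one leg. Since the alternating sum of $g$ vanishes, it is spanned by

$$E(ab;c)=\operatorname{sgn}(a,b,c,d,e,f)\,g(c;a\times b,d,e,f).$$

This element depends only on $\{a,b\}$ and $c$. Expanding $\psi(a\times b,c\times d,e,f)+\psi(c\times d,a\times b,e,f)=0$ by (12) gives

$$E(ab;c)+E(ab;d)+E(cd;a)+E(cd;b)=0. \tag{13}$$

Let $\mathcal E$ be the space with formal generators $E(ab;c)$ and relations (13). It suffices to show that $\dim\mathcal E\le20$. Let $S_6$ permute the generators. By Young's rule, $\mathcal E$ is a quotient of

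$$S^{(6)}\oplus2S^{(5,1)}\oplus2S^{(4,2)}\oplus S^{(4,1,1)}\oplus S^{(3,3)}\oplus S^{(3,2,1)}.$$

Pass to coinvariants of $S_4\times S_2$, giving four points the colour $x$ and two the colour $y$. There are five generators, and (13) becomes

$$E(xx;x)=0,\qquad E(xx;y)=-2E(xy;x),$$
$$E(yy;x)=-E(xx;y),\qquad E(xy;y)=-E(xy;x).$$

So these coinvariants have dimension 1. For $S_5$ there are three generators and only the first two equations, and the dimension is again 1. For $S_6$ it is 0. Hence $\mathcal E$ contains $S^{(5,1)}$ once, and contains neither $S^{(6)}$ nor $S^{(4,2)}$.

Next take $(a,b,c,d)=(1,4,2,6)$ in (13), and antisymmetrize over $\{1,2,3\}$ and over $\{4,5\}$. The last three terms are fixed by $(23)$, $(45)$ and $(13)$ respectively, so they disappear. The first gives a polytabloid of shape $(3,2,1)$. Thus $S^{(3,2,1)}$ does not occur in $\mathcal E$, and $\dim\mathcal E\le5+10+5=20$. $\square$

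**THEOREM 3.** Anticommutativity, the Malcev identity and (4) form a basis of the identities of $V$.

**Proof.** By Proposition 2 and Lemma 7, only degree 5 remains. Let $H$ be the multilinear part of degree 5 of the free Malcev algebra with identity (4).

Modulo the values of $J$, the space $H$ becomes the corresponding part of the free algebra in the variety of $sl_2$, by Filippov's theorem [9]. That part embeds in the 15-dimensional space of multilinear $SO_3$-invariants of six vectors, and misses the symmetric invariant. By Lemma 8, $\dim H\le20+14=34$.

On the other hand, $V^{\otimes3}$ is the sum of the irreducible $G_2$-modules of dimensions $1,7,14,27,64,77$ with multiplicities $1,4,2,3,2,1$. So $\dim I(X)=35$ for $|X|=6$. By Theorem 1, the values of forests span $I(X)$. A forest with a node has the same value as its image under $\theta$, and any two matchings are congruent modulo trees by (8). So the values of trees span a space of dimension at least 34.

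The space $H$ maps onto this span. Hence the map is injective. $\square$

## 6. MAIN RESULT

Let $A$ be the free algebra on $x_1,x_2,\dots$ in the variety defined by the identities of $O$ of degree at most 6. It is alternative. Let $A^\sharp=F1\oplus A$, let $L$ be the subalgebra of $(A,\times)$ generated by the $x_i$, and put $L^2=L\times L$.

Commutators in $O$ depend only on the components in $V$. So $L$ satisfies the identities of $V$ of degree at most 5. By Proposition 2, it satisfies all identities of $V$.

For $p,q\in L^2$, put $\beta(p,q)=-\frac12\,p\circ q$. In $O$ this expression takes the scalar value $(p,q)$. Let $Z$ be the span of these elements, and put $B=F1+L^2+Z$.

**LEMMA 9.** The algebra $A^\sharp$ is spanned by the elements

$$x_{i_1}(x_{i_2}(\cdots(x_{i_k}w))),\qquad i_1\le\dots\le i_k,\quad k\ge0,\quad w\in B.$$

**Proof.** We use the Poincaré–Birkhoff–Witt theorem of Pérez-Izquierdo and Shestakov [15] in the following form. If a unital alternative algebra is generated by a subspace closed under commutators, then it is spanned by 1 and the ordered products $l_1(l_2(\cdots l_k))$ of elements of any ordered basis of that subspace.

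Choose a basis of $L$ consisting of the $x_i$ followed by a basis of $L^2$. It remains to check that $L^2B\subseteq B$. For $p,q\in L^2$ we have $pq=p\times q-\beta(p,q)$.

Write $m(a,b,w;x,y)=(n(a,b,x,y),w)$. Then $n$ is a $\times$-polynomial with value $(x,y)\,a\times b$ on $V$. Hence

$$(a\times b)\,\beta(c\times d,e\times f)=n(a,b,c\times d,e\times f)$$

is an identity of $O$ of degree 6. It holds in $A$ and gives $L^2Z\subseteq L^2$. $\square$

**LEMMA 10.** A multilinear element of $Z$ that vanishes on $O$ is zero in $A$.

**Proof.** A tree $T$ with at least four legs has an *inner* edge, that is, an edge joining two nodes. Dividing $T$ there gives $T=(p,q)$ with $p,q\in L^2$. Put $\zeta(T)=\beta(p,q)$. The identity of degree 5

$$\beta((a\times b)\times c,\ d\times e)=\beta(a\times b,\ c\times(d\times e))$$

shows that adjacent inner edges give the same element. So $\zeta$ is well defined.

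We claim that $\zeta$ factors through $Q$. Consider $r(p_1,\dots,p_k)$, where $r$ is a nonzero tree relation with $k\le6$ legs; then $k\ge5$. If all $p_i$ are variables, then $\zeta(r)$ is an identity of $O$ of degree at most 6, so it vanishes in $A$.

Otherwise we may assume that $p_1$ is not a variable. Write $r=(x_1,r')$, where $r'$ is an identity of $V$. The edge leading to $p_1$ is inner in every term, so

$$\zeta(r(p_1,\dots,p_k))=\beta(p_1,r'(p_2,\dots,p_k))=0.$$

This proves the claim.

A multilinear element of $Z$ has the form $\zeta(t)$ for a combination of trees $t$. If it vanishes on $O$, then $t$ has value zero. By Theorem 2, $t=0$ in $Q$, and so $\zeta(t)=0$. $\square$

**THEOREM 4.** Over a field of characteristic 0, all identities of an octonion algebra follow from those of degree at most 6. Consequently, the alternative laws and (1)–(3) form a basis of its identities.

**Proof.** Let $f\in A$ be multilinear in $x_1,\dots,x_n$ and vanish on $O$. By Lemma 9,

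$$f=\sum_{P=\{i_1<\dots<i_k\}}x_{i_1}(\cdots(x_{i_k}w_P)),$$

where $w_P\in B$ is multilinear in the variables with indices outside $P$.

Suppose $f\ne0$, and choose $P$ maximal under inclusion with $w_P\ne0$. Evaluate in $O$, putting $x_i=1$ for $i\in P$. If $P'\not\supseteq P$, then one of these variables occurs in $w_{P'}$ inside a commutator, so the term for $P'$ disappears. Hence $w_P$ vanishes on $O$. In particular, it is not a nonzero scalar.

Thus $w_P=l+z$ with $l\in L^2$ and $z\in Z$ multilinear. The values of $l$ lie in $V$ and those of $z$ lie in $F1$, so both vanish on $O$. Then $l=0$ because $L$ satisfies all identities of $V$, and $z=0$ by Lemma 10. This contradicts the choice of $P$. Hence $f=0$.

The second assertion follows from the first and the theorem of Hentzel and Peresi [6] stated in the Introduction. $\square$
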